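\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bth}{\boldsymbol{\theta}}

\begin{document}

\title{Echo ma-QAOA: Time-Reversed Fine-Tuning of Multi-Angle QAOA with Minimal Parameter Distillation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multi-angle Quantum Approximate Optimization Algorithm (ma-QAOA) gives every gate its own angle, so standard gradient estimation needs separate circuit executions for every gate.
The SAFE workflow of Kim and Lee reduces the active angles by 64.3 percent and the estimated QPU workload by 94.5 percent, but that workload remains proportional to the number of active angles.
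We remove this factor by running part of the circuit backward.
For every Ising instance and depth $p$, we obtain an unbiased estimate of the full gradient whose guaranteed shot count has $2p$ in place of the number of angles.
A second unbiased estimator replaces the sum of squared energy fluctuations that governs the parameter-shift rule by their maximum.
For Sherrington-Kirkpatrick and dense random Max-Cut instances with $n$ qubits and $p\ge2$, its cost averaged over the angles is lower by a factor $\Omega(n^2/\log^2(pn))$ than that of every unbiased shift rule.
We also determine how many angles are needed to represent a solution.
In the 20-qubit settings of SAFE, the results give (i) an 86.3 percent mean reduction in the angles of the final circuit and (ii) a 99.7 percent reduction in estimated workload where SAFE reports 94.5 percent.
All results are analytical and assume noiseless gates. The workload figures use the step counts published for SAFE.
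\end{abstract}

\begin{IEEEkeywords}
multi-angle QAOA, gradient estimation, shot complexity, time reversal, parameter distillation, Sherrington-Kirkpatrick model, Max-Cut
\end{IEEEkeywords}

\section{Introduction}
\label{sec:introduction}
The Quantum Approximate Optimization Algorithm (QAOA) searches for low-energy bit strings with a circuit of $p$ cost layers and $p$ mixer layers \cite{farhi}.
Multi-angle QAOA (ma-QAOA) unties the angles within each layer, which improves the solutions reachable at small $p$ \cite{herrman}.
The price is paid in training. A dense $n$-qubit instance has $\Theta(pn^2)$ angles, and the parameter-shift rule runs two circuits for each of them.

Kim and Lee \cite{safe} estimate this burden by $N_{\mathrm{active}}\tau$, the number of active angles times the number of exact optimization steps.
Their SAFE workflow lowers $\tau$ by classical pre-training and lowers $N_{\mathrm{active}}$ by deleting small angles.
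Both gains are empirical. In their data, deletion removes 50 to 80 percent of the angles and sometimes lowers the final approximation ratio.

We show that the factor $N_{\mathrm{active}}$ can be removed without deleting any angle.
Echo ma-QAOA prepares the trial state, evolves it under the cost Hamiltonian for a random time, and undoes the circuit back to a chosen layer.
One measurement then gives an unbiased sample of every derivative in that layer, and the workload becomes $2p\tau$ (Theorem~\ref{thm:plain}).
A windowed version stays exactly unbiased while its cost follows the actual energy fluctuations (Theorem~\ref{thm:window}).
A lower bound shows that on dense instances no unbiased shift rule can match it (Theorem~\ref{thm:separation}).
Distillation can then wait until training ends, when it can reach the minimum number of angles at an arbitrarily small loss (Theorem~\ref{thm:distill}).

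Section~\ref{sec:background} fixes notation and reviews earlier methods.
Section~\ref{sec:setup} specifies the instances, protocol, and metrics.
Section~\ref{sec:results} states and proves the results, Section~\ref{sec:discussion} examines their limits, and Section~\ref{sec:conclusion} summarizes.

\section{Background}
\label{sec:background}

\subsection{Multi-Angle QAOA and the SAFE Workflow}
Let $H=\sum_T c_TZ_T$ have $M$ nonzero terms, where each $T$ contains one or two qubits and $Z_T=\prod_{i\in T}Z_i$.
The two-qubit terms define the interaction graph.
We write $H(z)$ for the energy of $z\in\{\pm1\}^n$.
Layer $\ell$ of ma-QAOA applies first $U_C^{(\ell)}$ and then $U_B^{(\ell)}$, where
\begin{equation}
U_C^{(\ell)}=\prod_T e^{-i\gamma_{T,\ell}Z_T},\quad
U_B^{(\ell)}=\prod_{i=1}^n e^{-i\beta_{i,\ell}X_i}.
\end{equation}
We call these $2p$ unitaries \emph{blocks}.
Applied to $\ket{+}^{\otimes n}$, they produce a state $\ket{\psi(\bth)}$ with $N=p(M+n)$ angles.
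Brackets $\ev{\cdot}$ denote expectations in this state.
The objective is $E(\bth)=\ev{H}$, with gradient $g$.

SAFE first optimizes a classical surrogate of $E$ obtained by low-weight Pauli propagation (LWPP) \cite{lwpp}.
It optionally deletes the angles below a threshold, and then fine-tunes the rest on $E$ itself \cite{safe}.

\subsection{Gradient Estimation}
Suppose that angle $a$ belongs to block $b$ and has Pauli generator $P_a$.
Let $V_b$ be the part of the circuit after block $b$, and put $\tilde P_a=V_bP_aV_b^\dagger$.
Gates within a block commute, so adding $u$ to $\theta_a$ multiplies the output by $e^{-iu\tilde P_a}$.
For the shifts $u=\pm\pi/4$ and any observable $O$, this gives
\begin{equation}
\ev{O}_{a,\pm}=\tfrac12\ev{O+\tilde P_aO\tilde P_a}\pm\tfrac i2\ev{[\tilde P_a,O]}.
\label{eq:shifted}
\end{equation}
Differentiating at $u=0$ gives
\begin{equation}
\partial_a\ev{O}=i\ev{[\tilde P_a,O]}=\ev{O}_{a,+}-\ev{O}_{a,-}.
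\label{eq:gradient}
\end{equation}
The last expression is the parameter-shift rule \cite{mitarai,schuld}.

Earlier attempts to lower the training cost fall into three groups.
The first needs fewer steps or updates fewer angles. It includes SAFE, Clifford initialization \cite{spiq}, and cyclic layer freezing \cite{orbit}, all of which can be combined with our estimators.
The second changes how shifted circuits are chosen and reused, through random directions \cite{coyle}, parallel shifts \cite{kerenidis}, light-cone frequency bounds \cite{song}, or cached gradients \cite{nguyen}.
The third changes the measurement. Parallel readout is possible for specially designed commuting circuits \cite{bowles}. General circuits admit faster algorithms based on long coherent query sequences \cite{gilyen}, or on joint measurements of many copies with exponential classical processing \cite{abbas}.

The closest method is the reversed test of Li et al.\ \cite{li}, which applies one Pauli term of the observable, undoes part of the circuit, and measures commuting generators together.
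Our estimators use the same exchange of generator and observable.
Reversing a circuit after a small cost-dependent phase also appears in \cite{verdon} and, for classical dynamics, in \cite{heb}, where it gives the gradient to first order in that phase.
We need neither a term-by-term decomposition of $H$ nor a small-phase approximation.

\subsection{Triangle-Wave Interpolation}
For $R>0$, let $\Lambda_R$ be the $4R$-periodic function equal to $y$ on $[-R,R]$ and to $2R-y$ on $[R,3R]$.
It has the absolutely convergent Fourier series
\begin{equation}
\Lambda_R(y)=\frac{8R}{\pi^2}\sum_{k\ge0}\frac{(-1)^k}{(2k+1)^2}\sin\frac{(2k+1)\pi y}{2R}.
\end{equation}
Draw $k\in\mathbb Z$ with probability $4/(\pi^2(2k+1)^2)$, and set
\begin{equation}
t=\frac{(2k+1)\pi}{2R},\qquad \eta=(-1)^k.
\label{eq:times}
\end{equation}
The map $k\mapsto-1-k$ preserves the probability and reverses the signs of both $t$ and $\eta$. Hence
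\begin{equation}
R\,\E[\eta e^{ity}]=i\Lambda_R(y)\quad\text{for all real }y.
\label{eq:riesz}
\end{equation}
For $|y|\le R$ this is the interpolation identity, going back to M.~Riesz, that underlies the Nyquist shift rule of Theis \cite{theis}.
We also use it outside that interval.
The remainder $r_R(y)=y-\Lambda_R(y)$ is 2-Lipschitz and vanishes on $[-R,R]$, so
\begin{equation}
|r_R(y)|\le2(|y|-R)_+,
\label{eq:remainder}
\end{equation}
where $x_+=\max(x,0)$. We set $\Lambda_0=0$.

\section{Analytical Setup}
\label{sec:setup}

\subsection{Problem Instances and Energy Scales}
The bounds involve three energy scales:
\begin{equation}
\sigma_0^2=\sum_Tc_T^2,\quad W\ge E_{\max}-E_{\min},\quad \lambda=\sum_T|c_T|.
\end{equation}
Here $W$ is any known bound on the spectral width of $H$, and $W=2\lambda$ is always valid.
Our estimators apply to every instance. For comparisons we use the three families of \cite{safe}, for which asymptotic statements hold with probability tending to one.
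\begin{itemize}
\item \emph{Sherrington-Kirkpatrick (SK) model}: The graph is complete, the couplings $J_{ij}$ are drawn from $\mathcal N(0,1/n)$, and there are no fields. Then $\sigma_0^2=\Theta(n)$ and $\lambda^2=\Theta(n^3)$. Since $|H(z)|\le n\|J\|/2$ and $\|J\|\to2$ \cite{baiyin}, we may take the efficiently computable value $W=n\|J\|=O(n)$.
\item \emph{2D grid}: A square lattice has Gaussian nearest- and next-nearest-neighbor couplings and a Gaussian field on every site. We assume open boundaries, consistent with the costs tabulated in \cite{safe}. The $4\times5$ lattice then has $N=95p$.
\item \emph{Max-Cut}: Each edge is present with probability $0.3$ and has unit weight, and there are no fields. Then $\sigma_0^2=\lambda=\Theta(n^2)$.
\end{itemize}

\subsection{Training Protocol and Parameter Distillation}
The protocol keeps the pre-training and the optimizer of SAFE.
It replaces the gradient routine by one of the two estimators below and moves distillation to the end.
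To \emph{read block $b$} means to apply $V_b^\dagger$ and measure all $n$ qubits, in the $Z$ basis for a cost block and in the $X$ basis for a mixer block.
One such measurement gives an eigenvalue $x_a=\pm1$ of every generator $P_a$ in the block.

\subsubsection{Plain Echo}
A round uses one shot for each block $b$.
Draw $(t,\eta)$ from \eqref{eq:times} with $R=W$, prepare $e^{itH}\ket\psi$, and read block $b$.
For every $a$ in that block, output
\begin{equation}
\hat g_a=W\eta\,x_a.
\end{equation}
The terms of $H$ commute, so $e^{itH}$ is a single cost block however large $t$ is.

\subsubsection{Windowed Echo}
Fix a center $\mu$ and a half-width $R\ge0$.
A round uses $2p$ echo shots and four correction shots, all independent.
\begin{itemize}
\item \emph{Echo shot for block $b$}: Draw $(t,\eta)$ from \eqref{eq:times}. Apply $e^{it(H-\mu)}$ to $\ket\psi$, controlled on an ancilla in $\ket+$. Measure the ancilla in the $X$ basis, with outcome $x_0$, and read block $b$. Record $2R\eta\,x_0x_a$ for each $a$ in the block. If $R=0$, record zero.
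\item \emph{Correction shot}: Draw an angle $a$ and a sign $s$ uniformly. Shift $\theta_a$ by $s\pi/4$, measure a string $z$, and put $Y_a=H(z)-\mu$. Record $2Ns\,r_R(Y_a)\,e_a$, where $e_a$ is the $a$th unit vector.
\end{itemize}
The estimate $\hat g$ is the vector of echo records plus the mean of the four correction records.
Sampling a Fourier series of $H$ with one ancilla is a known technique in energy estimation \cite{lintong}.

The controlled evolution costs $2M$ ordinary cost rotations, at most $2n$ CNOTs, and one ancilla phase gate.
Indeed, with the ancilla labeled $0$, controlled $e^{iuZ_T}$ equals $e^{iuZ_T/2}e^{-iuZ_0Z_T/2}$.
Conjugating by a CNOT from the ancilla to the first qubit of $T$ turns $Z_T$ into $Z_0Z_T$, and terms with the same first qubit share these CNOTs.

\subsubsection{Parameter Distillation}
After fine-tuning, measure the trained state $m$ times and keep the string of lowest energy.
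Replace the circuit by the one that Theorem~\ref{thm:distill} constructs for this string.

\subsection{Performance Metrics: Approximation Ratio, Shot Cost, and Fine-Tuning Workload}
\begin{itemize}
\item \emph{Approximation ratio}: As in \cite{safe}, we use
\[
\alpha=\frac{E_{\max}-E}{E_{\max}-E_{\min}}.
\]

\item \emph{Shot cost}: A count of circuits can hide a large variance. For an unbiased estimator that uses $S$ shots, we therefore define
\begin{equation}
\cC=\frac SN\,\E\|\hat g-g\|^2.
\end{equation}
Averaging independent repetitions reaches a root-mean-square error $\epsilon$ per component within $\cC/\epsilon^2+S$ shots.
Equal $\epsilon$ gives equal convergence guarantees for stochastic gradient descent, whose standard analysis uses only unbiasedness and a variance bound \cite{ghadimi}.
We write $\overline{\cC}$ for the mean of $\cC$ over uniform $\bth\in[0,\pi)^N$, which covers one period in each angle.

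\item \emph{Fine-tuning workload}: We multiply the guaranteed bound on $\cC/W^2$ by the number of steps $\tau$.
An energy sample has variance at most $W^2/4$, so the parameter-shift rule satisfies
\begin{equation}
\cC_{\mathrm{PS}}=2\sum_{a,\pm}\Var_{a,\pm}(H)\le NW^2.
\label{eq:ps}
\end{equation}
Applied to the active angles, it has workload $N_{\mathrm{active}}\tau$.
This is exactly the ballpark cost of \cite{safe}, now read as a guaranteed shot count in units of $W^2/\epsilon^2$.
\end{itemize}

\section{Results}
\label{sec:results}

\subsection{Approximation Ratio and Minimal Parameter Count}
\label{subsec:distill}
About $2n$ angles suffice to retain the quality of any trained circuit.
We treat two cases.
In the \emph{field case}, every qubit has a field term, and we set $N_*=2n$ and $[z]=\{z\}$.
In the \emph{zero-field case}, there are no fields and some vertex is within graph distance $p$ of all others, and we set $N_*=2(n-1)$ and $[z]=\{z,-z\}$.
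Related Clifford constructions appear for star graphs in \cite{herrman} and for a different ansatz in \cite{munoz}.

\begin{theorem}
\label{thm:distill}
In either case, the following hold.
\begin{enumerate}
\item[(a)] For every $z$, some depth-$p$ circuit with $N_*$ nonzero angles outputs only strings in $[z]$.
\item[(b)] Any ma-QAOA circuit, of any depth, whose output lies in $[z]$ with probability above $1/2$ has at least $N_*$ nonzero angles.
\item[(c)] Let the trained circuit have ratio $\alpha$, and let $\zeta>0$. The distilled circuit has ratio at least $\alpha-\zeta$, except with probability at most $[(1-\alpha)/(1-\alpha+\zeta)]^m$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The state $e^{-i\beta X}e^{-i\gamma Z}\ket+$ has $\ev Z=\sin2\beta\sin2\gamma$.
Thus $\beta=\pi/4$ and $\gamma=s\pi/4$ prepare the eigenstate $Z=s$, which settles the field case.

In the zero-field case, take a breadth-first spanning tree of height at most $p$.
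For each vertex $v$ at level $\ell\ge1$ with parent $u$, set $\gamma_{uv,\ell}=z_uz_v\pi/4$ and $\beta_{v,\ell}=\pi/4$.
Set all other angles to zero.
Qubit $v$ enters layer $\ell$ in $\ket+$, and $u$ receives no mixer from layer $\ell$ onward.
In the branch $Z_u=s$, qubit $v$ therefore ends with $Z_v=sz_uz_v$.
This holds on every tree edge, so the output is $\pm z$.

(b) If qubit $i$ has no nonzero mixer angle, then $Z_i$ commutes with the circuit.
The outcomes on all such qubits are therefore independent and uniform.
A success probability above $1/2$ allows no such qubit in the field case and at most one in the zero-field case.
This requires $N_*/2$ mixer angles.

Now consider the connected components formed by the two-qubit gates with nonzero angles.
If a component carries no nonzero field angle, the output distribution is invariant under flipping that component.
Such a flip maps $[z]$ to a disjoint set, unless we are in the zero-field case and the component contains all qubits.
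The zero-field case thus needs a single component, and so $n-1$ cost angles.
The field case needs a spanning tree and a field angle in each component, and so $n$ cost angles.

(c) The variable $(H(z)-E_{\min})/(E_{\max}-E_{\min})$ is nonnegative with mean $1-\alpha$.
Markov's inequality bounds the probability that it exceeds $1-\alpha+\zeta$, and the $m$ samples are independent.
The circuit in (a) has energy exactly $H(z)$.
\end{proof}

For example, if $\alpha\ge0.98$, then 150 shots limit the loss to $10^{-3}$ with probability above $0.999$.
The Gaussian families almost surely have a single optimal set $[z]$, so by (b) no distillation rule reaches $\alpha=1$ on them with fewer angles.

Table~\ref{tab:comparison} lists the reductions at $n=20$.
Their mean is 86.3 percent, compared with 64.3 percent in \cite{safe}.
The two figures refer to different stages: SAFE deletes angles before fine-tuning to save shots, whereas our step shrinks only the final circuit.
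The next result supplies the shot saving without any deletion.

\begin{table*}[t]
\centering
\caption{Comparison at $n=20$. The exact-only and SAFE workloads are from Table~II of \cite{safe}. Each $\tau$ is the cost reported there for SAFE without distillation, divided by $N$. Max-Cut edge counts are not reported, so those rows use the expected 57 edges, assume graph radius at most $p$, and bound $\tau$ by the full budget of 100 steps. Percentages are reductions relative to exact-only.}
\label{tab:comparison}
\begin{tabular}{lc|cc|cccc}
\hline
Family & $p$ & $N$ & Final angles $N_*$ & $\tau$ & Exact-only & SAFE with distillation & Plain echo, $2p\tau$\\
\hline
SK & 2 & 420 & 38 (91.0\%) & 23.2 & 32424.0 & 1780.0 (94.5\%) & 92.8 (99.7\%)\\
SK & 4 & 840 & 38 (95.5\%) & 23.2 & 54936.0 & 3225.0 (94.1\%) & 185.6 (99.7\%)\\
2D grid & 2 & 190 & 40 (78.9\%) & 3.2 & 11134.0 & 318.2 (97.1\%) & 12.8 (99.9\%)\\
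2D grid & 4 & 380 & 40 (89.5\%) & 16.2 & 24852.0 & 1251.6 (95.0\%) & 129.6 (99.5\%)\\
Max-Cut & 2 & 154 & 38 (75.3\%) & $\le100$ & 12681.6 & 533.2 (95.8\%) & $\le400$ ($\ge96.8\%$)\\
Max-Cut & 4 & 308 & 38 (87.7\%) & $\le100$ & 11161.6 & 1827.2 (83.6\%) & $\le800$ ($\ge92.8\%$)\\
\hline
\end{tabular}
\end{table*}

\subsection{Fine-Tuning Workload of the Plain Echo}
\label{subsec:plain}
The plain echo replaces the factor $N$ in \eqref{eq:ps} by $2p$ and leaves the constant unchanged.

\begin{theorem}
\label{thm:plain}
For every $H$, $p$, and $\bth$, the plain echo is unbiased and satisfies
\begin{equation}
\cC\le2pW^2.
\end{equation}
The mean of $\lceil2W^2\epsilon^{-2}\ln(2N/\delta)\rceil$ rounds is within $\epsilon$ of $g$ in every component with probability at least $1-\delta$.
Apart from the choice of measurement basis, each shot is an ma-QAOA circuit of depth at most $2p$.
The shots contain on average at most $(\frac32+\frac1{2p})N$ rotations.
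\end{theorem}

\begin{proof}
Let $\psi_z=\langle z|\psi\rangle$ and $K_{zy}=\psi_z^*\bra z\tilde P_a\ket y\psi_y$. Then
\begin{equation}
\E[x_a\mid t]=\ev{e^{-itH}\tilde P_ae^{itH}}
=\sum_{z,y}K_{zy}e^{it(H(y)-H(z))}.
\end{equation}
Every energy difference lies in $[-W,W]$, where $\Lambda_W$ is the identity.
By \eqref{eq:riesz} and \eqref{eq:gradient},
\begin{equation}
\E\hat g_a=i\sum_{z,y}K_{zy}\bigl(H(y)-H(z)\bigr)=i\ev{[\tilde P_a,H]}=g_a.
\end{equation}
A round has $2p$ shots and $|\hat g_a|=W$, which gives the bound on $\cC$.
Hoeffding's inequality and a union bound over $a$ give the second claim.

The longest shot reads the first cost block.
After the $p$ original layers, it applies the cost block $e^{itH}$ and $2p-1$ inverted blocks, which together form $p$ further layers.
Averaged over $b$, the circuit $V_b$ has $((p-1)(M+n)+n)/2$ rotations.
Adding $N+M$ gives at most $(3p+1)(M+n)/2$.
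\end{proof}

The echo estimates the full exact gradient, so in the high-precision limit it follows the trajectory of SAFE without distillation.
The step counts in \cite{safe} are for that limit, and Table~\ref{tab:comparison} uses them unchanged.
For SK at $p=2$, the workload falls from 1780 to 92.8.
In the four rows with known $\tau$, the gain over SAFE with distillation is a factor of 9.7 to 24.9.
One can instead charge per gate and credit SAFE with its largest reported deletion rate, 80 percent.
The echo still wins in these rows, by factors of about 1.2 to 2.8.

Theorem~\ref{thm:plain} also improves on the reversed test \cite{li}.
If that test reads a whole block and samples term $T$ with probability $|c_T|/\lambda$, its outputs are $\pm2\lambda$ and its guarantee is $\cC\le8p\lambda^2$.
On SK this is of order $pn^3$, whereas the echo gives $O(pn^2)$.

\subsection{Shot Cost Set by Energy Fluctuations}
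\label{subsec:window}
When the energy distribution is narrow, the parameter-shift rule does much better than its guarantee, while the plain echo does not.
The windowed echo adapts to this situation.
Let $Y_1,\dots,Y_N$ be independent, with $Y_a$ distributed as in a correction shot for angle $a$.

\begin{theorem}
\label{thm:window}
For every $H$, $p$, $\bth$, $\mu$, and $R$, the windowed echo is unbiased and satisfies
\begin{equation}
\cC\le8(p+2)\Bigl[R^2+\sum_a\E(|Y_a|-R)_+^2\Bigr].
\label{eq:window}
\end{equation}
Suppose that $R$ is chosen once, as the largest $|Y_a|$ in a pilot run with one shot per angle.
Averaged over the pilot, the subsequent rounds satisfy
\begin{equation}
\cC\le16(p+2)\,\E\max_aY_a^2.
\label{eq:max}
\end{equation}
In contrast, with $\mu=E(\bth)$, the parameter-shift rule has
\begin{equation}
\cC_{\mathrm{PS}}\ge2\,\E\sum_aY_a^2-\|g\|^2.
\label{eq:sum}
\end{equation}
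\end{theorem}

\begin{proof}
Put $O=\Lambda_R(H-\mu)$.
An echo shot has $\E[x_0x_a\mid t]=\operatorname{Re}\ev{\tilde P_ae^{it(H-\mu)}}$.
Applying \eqref{eq:riesz} to each eigenvalue of $H-\mu$ gives
\begin{equation}
\E[2R\eta\,x_0x_a]=2\operatorname{Re}\bigl(i\ev{\tilde P_aO}\bigr)=i\ev{[\tilde P_a,O]},
\end{equation}
which equals $\partial_a\ev O$.
By \eqref{eq:gradient}, a correction record has mean $\nabla\ev{r_R(H-\mu)}$.
Since $O+r_R(H-\mu)=H-\mu$, the estimator is unbiased.

The echo vector has squared norm $4NR^2$.
By \eqref{eq:remainder}, one correction record has second moment
\[
4N\sum_a\E\,r_R(Y_a)^2\le16N\sum_a\E(|Y_a|-R)_+^2.
\]
Averaging four records divides the variance by four.
The variances of the independent parts add, and $S=2p+4$, which proves \eqref{eq:window}.

Let $Y'_1,\dots,Y'_N$ be the pilot values, so that $\E R^2=\E\max_aY_a^2$.
For each $a$,
\[
(|Y_a|-R)_+^2\le Y_a^2\,\mathbf 1\{|Y_a|>|Y'_{a'}|\text{ for all }a'\ne a\}.
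\]
The expectation of the right side is unchanged if each $Y'_{a'}$ is replaced by $Y_{a'}$.
After this replacement the events are disjoint for different $a$, and on each of them $Y_a^2$ is the maximum.
The sum in \eqref{eq:window} therefore has mean at most $\E\max_aY_a^2$, which proves \eqref{eq:max}.

Finally, let $\mu=E$ and $d_a=\ev{\tilde P_a(H-E)\tilde P_a}$.
Equation \eqref{eq:shifted} gives $\ev{H-E}_{a,\pm}=(d_a\pm g_a)/2$ and
\[
2\,\E Y_a^2\ge\ev{\tilde P_a(H-E)^2\tilde P_a}\ge d_a^2.
\]
Consequently,
\[
\sum_\pm\Var_{a,\pm}(H)=2\,\E Y_a^2-\frac{d_a^2+g_a^2}{2}\ge\E Y_a^2-\frac{g_a^2}{2}.
\]
Substituting into \eqref{eq:ps} proves \eqref{eq:sum}.
\end{proof}

The echo thus pays for the largest of $N$ fluctuations, while the parameter-shift rule pays for their sum.
Suppose, for instance, that $\Pr(|Y_a|>y)\le2e^{-y/\sigma}$ for all $a$ and $y\ge0$.
Integrating the union bound gives
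\[
\E\max_aY_a^2\le\sigma^2(2+\ln 2N)^2.
\]
The pilot costs $N$ shots regardless of $\epsilon$.
Its window may also be reused in later steps, because a poor window affects only the variance.

\subsection{Separation from All Unbiased Shift Rules}
\label{subsec:separation}
On dense graphs, no choice of shifts and weights can reproduce this saving.
We call an estimator a \emph{shift rule} if it has the form
\begin{equation}
\hat g=\sum_{k=1}^SG_k(\xi,z^{(k)}).
\label{eq:rule}
\end{equation}
Here $\xi$ is a classical random seed.
Given $\xi$, the strings $z^{(k)}$ are measured independently from the states $\ket{\psi(\bth+\delta_k(\xi))}$.
The law of $\xi$, the shifts $\delta_k$, and the vector-valued functions $G_k$ may depend arbitrarily on $H$ and $p$, but not on $\bth$.
The rule is \emph{unbiased} if $\E\hat g=g$ for all $\bth$.
This class contains the parameter-shift rule with any fixed shot allocation and its unbiased variants with random coordinates, random directions, or simultaneous shifts.
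It also allows a different weight for each term of $H$, as light-cone methods require.

For a vertex $i$, call a set $A$ of its neighbors \emph{admissible} if $|A|$ is odd and every vertex outside $A$ has a neighbor in $A$.
Let $\partial A$ be the set of edges with exactly one endpoint in $A$.

\begin{theorem}
\label{thm:separation}
(a) For every $H$ and $p$, the windowed echo with $\mu=0$ and $R=e(1+\ln N)\sigma_0$ satisfies
\begin{equation}
\overline{\cC}\le68(p+2)(1+\ln N)^2\sigma_0^2.
\end{equation}
(b) Suppose that $H$ has no fields, $p\ge2$, and every vertex has an admissible set with $|\partial A|\ge\kappa$.
Then every unbiased shift rule satisfies
\begin{equation}
\overline{\cC}\ge\frac{2(p-1)^2\kappa^2}{N}\,\sigma_0^2.
\end{equation}
\end{theorem}

Part (b) treats unbiasedness as a condition on Fourier coefficients, as Theis did for one parameter \cite{theis}.
Write $m_T(\bth)=\ev{Z_T}$ for any set $T$ of qubits.
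This is a trigonometric polynomial, and its \emph{spectrum} is the set of $\omega$ for which $e^{i\omega\cdot\bth}$ has a nonzero coefficient.
We first show that the spectrum varies independently in many directions.

\begin{lemma}
\label{lem:spectrum}
Under the assumptions of (b), let $T$ be an edge.
There are a set $F$ of at least $(p-1)\kappa$ angles and a random element $\omega$ of the spectrum of $m_T$ such that the variables $\omega_a/2$, $a\in F$, are orthonormal.
\end{lemma}

\begin{proof}
Write $T=\{i,j\}$, and let $A$ be admissible for $i$ with $|\partial A|\ge\kappa$.
The edges of $\partial A$ join $i$ to all of $A$ and join every remaining vertex to $A$.
They therefore form a connected spanning subgraph.

The initial state lies in the subspace $X^{\otimes n}=1$, which all gates and $Z_T$ preserve.
This subspace has the orthonormal basis $\ket{\bar z}=(\ket z+\ket{-z})/\sqrt2$ with $z_i=1$, in which the cost blocks are diagonal.
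Expand the first $p-1$ cost blocks in this basis, with labels $z^\ell$ in the ket and $y^\ell$ in the bra.
The resulting term of $m_T$ has frequency $y^\ell_uy^\ell_v-z^\ell_uz^\ell_v$ in $\gamma_{uv,\ell}$.

Fix any $z^1,\dots,z^{p-1}$, and let $y^\ell$ be $z^\ell$ with the signs on $A$ reversed.
The frequencies are then $-2z^\ell_uz^\ell_v$ on $\partial A$ and zero on the other edges.
They determine both $z^\ell_uz^\ell_v$ and $y^\ell_uy^\ell_v$ on a connected spanning subgraph, so no other choice of labels has the same frequencies.
As a function of the remaining angles, the coefficient of this term is
\begin{multline}
2^{1-n}\bra{\bar y^{p-1}}Q\ket{\bar z^{p-1}}\\
\times\prod_{\ell=1}^{p-2}\bra{\bar z^{\ell+1}}U_B^{(\ell)}\ket{\bar z^\ell}\,
\bra{\bar y^{\ell+1}}U_B^{(\ell)}\ket{\bar y^\ell}^*,
\label{eq:coefficient}
\end{multline}
where $Q=D^\dagger Z_TD$ and $D=U_B^{(p)}U_C^{(p)}U_B^{(p-1)}$.

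We exhibit angles at which \eqref{eq:coefficient} is nonzero.
For $\ell\le p-2$, set $\beta_{u,\ell}=\pi/2$ where $z^\ell$ and $z^{\ell+1}$ differ, and zero elsewhere.
The strings $y^\ell$ and $y^{\ell+1}$ differ at the same places, so the product has modulus one.

In $D$, give the value $\pi/4$ to $\beta_{i,p}$, to $\gamma_{iu,p}$ for $u$ in the symmetric difference $A\triangle\{j\}$, and to $\beta_{u,p-1}$ for $u\in A\cup\{i\}$.
Set its other angles to zero.
Conjugation by a $\pi/4$ rotation multiplies an anticommuting Pauli string by the generator, up to a phase.
Since $|A\triangle\{j\}|$ is even, propagation through the three blocks gives
\[
Z_iZ_j\to\pm Y_iZ_j\to\pm Y_iZ_A\to\pm Z_i\prod_{u\in A}Y_u=Q,
\]
where $Y$ denotes the Pauli matrix in this display.
This operator flips exactly the bits in $A$, so $|\bra{\bar y^{p-1}}Q\ket{\bar z^{p-1}}|=1$.

Thus \eqref{eq:coefficient} has a nonzero Fourier coefficient in the remaining angles.
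Choosing one such coefficient completes the frequencies above to an element $\omega$ of the spectrum.
Now draw the $z^\ell$ independently and uniformly, and let $F$ consist of the angles $\gamma_{uv,\ell}$ with $uv\in\partial A$ and $\ell<p$.
Up to sign, the variables $\omega_a/2=-z^\ell_uz^\ell_v$ are distinct parity functions of independent uniform bits, and hence orthonormal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
Adding $\pi/2$ to $\beta_{i,p}$ flips output bit $i$.
This \emph{flip symmetry} reverses the sign of $m_T$ if $i\in T$ and fixes $m_T$ otherwise.

(a) By flip symmetry, the output string averaged over $\bth$ is uniform, and this remains true after any fixed shift.
After averaging, each $Y_a$ thus has the law of $H(z)$ for uniform $z$.
The hypercontractive inequality \cite[Thm.~9.21]{odonnell} states that a polynomial $f$ of degree at most two in uniform signs has $\|f\|_q\le(q-1)\|f\|_2$ for $q\ge2$.
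With $q=2+\ln N$, it gives $\E|H(z)|^q\le(R/e)^q$.
Since $(|y|-R)_+^2\le|y|^qR^{2-q}$, the sum in \eqref{eq:window} has mean at most $NR^2e^{-q}=R^2e^{-2}$.
The claim follows from $8(e^2+1)<68$.

(b) We may assume $\overline{\cC}<\infty$.
Expand $G_k(\xi,z)=\sum_Tw_{k,T}(\xi)\prod_{i\in T}z_i$ over all sets of qubits, with $w_{k,T}\in\mathbb R^N$.

\emph{The variance controls the weights.}
Given $\xi$, the trace of the covariance of $G_k$ is
\[
\sum_{T,T'\ne\emptyset}w_{k,T}\cdot w_{k,T'}\,(m_{T\triangle T'}-m_Tm_{T'}),
\]
evaluated at $\bth+\delta_k$.
Averaging over $\bth$ removes the terms with $T\ne T'$, by flip symmetry.
For $i\in T$, the function $m_T$ is a sinusoid in $2\beta_{i,p}$ with no constant term and amplitude at most one.
The mean of $m_T^2$ is therefore at most $1/2$.
Conditional independence and the law of total variance now give
\begin{equation}
\overline{\cC}\ge\frac{S}{2N}\sum_{T\ne\emptyset}\sum_k\E\|w_{k,T}\|^2.
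\label{eq:weights}
\end{equation}
In particular, these weights are square integrable.

\emph{Unbiasedness holds term by term.}
The rule satisfies
\[
\sum_T\E\sum_kw_{k,T}\,m_T(\bth+\delta_k)=\sum_Tc_T\nabla m_T(\bth)
\]
for all $\bth$.
Different sets $T$ transform by different characters under the flip symmetries, so the identity holds for each $T$ separately.
Fix an edge $T$.
Comparing Fourier coefficients shows that every $\omega$ in the spectrum of $m_T$ obeys
\begin{equation}
\sum_k\E\bigl[w_{k,T}\,e^{i\omega\cdot\delta_k}\bigr]=ic_T\,\omega.
\label{eq:fourier}
\end{equation}

\emph{The weights must be large.}
Take $F$ and $\omega$ from Lemma~\ref{lem:spectrum}, with $\omega$ independent of $\xi$.
Define $v_a(\delta)=\E_\omega[(\omega_a/2)e^{i\omega\cdot\delta}]$ for $a\in F$, and $v_a=0$ otherwise.
Bessel's inequality gives $\|v(\delta)\|\le1$ for every $\delta$.
Multiply component $a$ of \eqref{eq:fourier} by $\omega_a/2$, sum over $F$, and average over $\omega$. This yields
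\[
2|c_T||F|=\Bigl|\sum_k\E\bigl[w_{k,T}\cdot v(\delta_k)\bigr]\Bigr|\le\sum_k\E\|w_{k,T}\|.
\]
By the Cauchy--Schwarz inequality,
\[
S\sum_k\E\|w_{k,T}\|^2\ge4c_T^2(p-1)^2\kappa^2.
\]
Summing over the edges in \eqref{eq:weights} completes the proof.
\end{proof}

Both dense families have $\kappa=\Theta(n^2)$.
For SK, take $A$ of odd size within one of $n/2$, which gives $\kappa=n^2/4-1$.
For Max-Cut, take all neighbors of $i$ and drop one if their number is even.
The edges not incident to $i$ are independent of this choice.
Chernoff bounds and a union bound over $i$ show that all these sets have $|A|=(0.3+o(1))n$ and $|\partial A|=(0.063+o(1))n^2$.
Given $A$, the probability that it is not admissible is at most $n\,0.7^{|A|}$.

On both families, every unbiased shift rule therefore has $\overline{\cC}=\Omega(N\sigma_0^2)$.
Flip symmetry and the identity in \eqref{eq:ps} give $\overline{\cC}_{\mathrm{PS}}\le4N\sigma_0^2$, so the ordinary parameter-shift rule is already optimal in this class up to a constant.
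The windowed echo improves on the whole class by a factor $\Omega(n^2/\log^2N)$, and needs no pilot to do so.
Table~\ref{tab:scaling} collects the bounds.
For SK the separation also holds in the worst case over $\bth$, by a factor $\Omega(n)$.

\begin{table*}[t]
\centering
\caption{Shot cost of an unbiased estimate of the full gradient for $p\ge2$. For the windowed echo, the worst-case entry uses $\mu=0$ and $R=W$, and the mean entries use the window of Theorem~\ref{thm:separation}.}
\label{tab:scaling}
\begin{tabular}{l|ccc}
\hline
Method & SK, worst case over $\bth$ & SK, mean over $\bth$ & Max-Cut, mean over $\bth$\\
\hline
Parameter-shift rule & $O(pn^4)$ & $\Theta(pn^3)$ & $\Theta(pn^4)$\\
Any unbiased shift rule & $\Omega(pn^3)$ & $\Omega(pn^3)$ & $\Omega(pn^4)$\\
Term-by-term reversed test \cite{li} & $O(pn^3)$ & $O(pn^3)$ & $O(pn^4)$\\
Plain echo & $O(pn^2)$ & $O(pn^2)$ & $O(pn^4)$\\
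Windowed echo & $O(pn^2)$ & $O(pn\log^2N)$ & $O(pn^2\log^2N)$\\
\hline
\end{tabular}
\end{table*}

\section{Discussion}
\label{sec:discussion}
The proofs show where the saving comes from.
A shift rule perturbs the angles and observes the energy, and Bessel's inequality limits the total sensitivity of one shot to all those angles.
An echo perturbs the state with the energy and observes the generators, and commuting generators can all be observed at once.
The remaining factor is the number of blocks.
There is no conflict with the single-copy impossibility result of \cite{abbas}, whose circuits cannot be divided into few commuting blocks.

The comparisons have limits.
Table~\ref{tab:comparison} compares worst-case guarantees at published noiseless step counts. It does not predict measured shot counts at $n=20$, where the saving may be much smaller.
The lower bound averages over all angles, including regions of small gradient where a biased estimate could be adequate.
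It does not cover biased or adaptive rules, rules that reuse data across steps, or rules that consult a classical model of the current state.
We claim no separation on the 2D grid, where light cones already make the gradient classically computable at fixed $p$.
Nor do we claim that ma-QAOA outperforms classical solvers.

Three questions remain open.
First, an echo can double the circuit depth, and the gate error rate at which this outweighs the shot saving is unknown.
Second, Theorem~\ref{thm:window} holds at every $\bth$, but we have not proved that energy fluctuations stay narrow along a training trajectory.
Third, we do not know whether the factor $p$ is necessary for circuits of comparable length.

\section{Conclusion}
\label{sec:conclusion}
Echo ma-QAOA lowers the fine-tuning workload of SAFE from $N_{\mathrm{active}}\tau$ to $2p\tau$ on every Ising instance, while keeping all angles trainable and the gradient unbiased.
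Its windowed form has a mean shot cost below that of every unbiased shift rule on the dense families, by a factor nearly quadratic in the number of qubits.
After training, distillation to $2n$ or $2(n-1)$ angles preserves the approximation ratio to any chosen tolerance, and no circuit that concentrates on one solution has fewer.

\end{document}
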